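# The generalized bi-Schrödinger flow: well-posedness in every dimension and global regularity for closed curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generalized bi-Schrödinger flow of Ding and Wang is locally well-posed for maps from any closed Riemannian manifold into any closed Kähler, or even almost Hermitian, manifold. For closed curves in an arbitrary closed Kähler manifold, we prove that a solution continues as long as its Dirichlet energy stays bounded. In particular, the Hamiltonian flow of the bienergy is globally well-posed for closed curves of any size. The target need not be locally symmetric, and the equation need not be integrable.

## 1. Introduction

Let $(M,g)$ be a closed Riemannian manifold of dimension $m$, and let $(N,J,h)$ be a closed almost Hermitian manifold. Let $\tau(u)$ be the tension field of $u:M\to N$, and put
$$\mathcal H(u)=\int_M \tfrac12|\tau(u)|^2+F(x,u,du),$$
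where $F$ is smooth and is a polynomial of degree at most four in $du$. We study
$$u_t=J(u)\operatorname{grad}\mathcal H(u),\qquad u(0)=u_0, \tag{1.1}$$
where grad is the $L^2$ gradient. This flow conserves $\mathcal H$.

The main example is the *generalized bi-Schrödinger flow* of Ding and Wang [DW]. After rescaling time, its Hamiltonian is
$$\mathcal H=E_2+\alpha E_1+\gamma E_\star,\qquad \alpha,\gamma\in\mathbb R, \tag{1.2}$$
where $E_2=\frac12\int|\tau(u)|^2$, $E_1=\frac12\int|du|^2$ and $E_\star=\int h(R(du,Jdu)Jdu,du)$. Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For curves in $S^2$, the flow arises from Heisenberg spin chains with biquadratic exchange and from the Fukumoto–Moffatt vortex filament model; see [O3].

### Previous results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For maps from a compact domain, the best previous results are due to Onodera. They require $M=\mathbb T$ and a Kähler target with $\nabla R=0$. He proved local existence for $u_0\in H^5$ in [O1] and uniqueness for $u_0\in H^6$ in [O2], also allowing certain non-Hamiltonian coefficients. The difficulty is a loss of derivatives in the energy estimates, and [O2] considers it unlikely that the assumption $\nabla R=0$ can be relaxed. On the real line, local smoothing compensates for such a loss [CO].

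There are also results for related constant-coefficient equations on $\mathbb T$. For the scalar equation, which corresponds formally to surfaces of constant curvature, Segata [Se] proved local well-posedness, and global well-posedness in the integrable case. Kato [K] proved well-posedness down to $H^1$, including non-integrable cases. Onodera [O4] proved local well-posedness for systems under structural conditions. These results do not cover general targets, which produce variable coefficients and a time-dependent holonomy. Conditions for global existence of the geometric flow are left for future work in [O3].

For the second-order Schrödinger flow, global regularity of closed curves in every compact Kähler manifold was a conjecture of W. Ding. It was proved for Riemann surface targets in [RRS] and in general by Wang and Zhou [WZ]. To my knowledge, both its fourth-order analogue and local well-posedness of the Ding–Wang flow for $m\ge2$ have remained open.

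### New results

Fix an isometric embedding $N\subset\mathbb R^d$. Let $H^s(M,N)$ be the set of $N$-valued maps in $H^s(M,\mathbb R^d)$. Call a real number $s$ *admissible* if $s>m/2+4$ and $s\ge6$.

**Theorem A.** *Let $r\le s$ be admissible and $\rho>0$. There is $T=T(r,\rho)>0$ such that, for every $u_0\in H^s(M,N)$ with $\|u_0\|_{H^r}\le\rho$, problem (1.1) has a solution $u\in C([-T,T];H^s(M,N))$. It is unique in $L^\infty_tH^r$. On this set of data, $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$. Smooth data give smooth solutions.*

**Theorem B.** *Let $M=\mathbb T$, let $N$ be any closed Kähler manifold, and let $s\ge6$. Suppose $u\in C([0,T];H^s)$ solves (1.1), with $\mathcal H(u_0)\le \mathsf M$ and $\sup_tE_1(u(t))\le\mathsf M$. Then*
$$1+\|\nabla_x^5u_x(t)\|_{L^2}^2\le Ce^{Ct}\big(1+\|\nabla_x^5u_x(0)\|_{L^2}^2\big),\qquad C=C(N,F,\mathsf M). \tag{1.3}$$
*Consequently, an $H^s$ solution can cease to exist in finite time only if $E_1(u(t))$ is unbounded.*

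Write $\mathrm{Hol}$ for the holomorphic sectional curvature of $N$.

**Corollary C.** *Let $M=\mathbb T$ and let $N$ be a closed Kähler manifold. The flow of (1.2) is globally well-posed in $H^s$, $s\ge6$, and in $C^\infty$, in each of the following cases:*

1. *$\gamma=0$ and $\alpha\ge0$, with $N$ arbitrary;*
2. *$\gamma\,\mathrm{Hol}\ge0$ and $\alpha>0$;*
3. *$\gamma\,\mathrm{Hol}>0$, with $\alpha$ arbitrary;*
4. *$\nabla R=0$ and $\gamma=-1/8$, with $\alpha$ arbitrary.*

Case 1 is the fourth-order analogue of Ding's conjecture. Case 3 includes $u_t=u\times(u_{xxxx}+\kappa u_{xx})$ on $S^2$ for every $\kappa\in\mathbb R$. We do not decide whether $E_1$ can blow up for the remaining parameters.

### Method

We start from the key idea of [O2], which builds on [C]. Two solutions are compared in $\mathbb R^d$, and the $H^2$ norm of their difference is corrected by lower-order terms whose interaction with the principal part cancels the loss of derivatives. In [O2] the correction is found using the identities of a locally symmetric space. We observe that the second variation of $\mathcal H$ supplies such a correction for every domain and target. This gives Theorem A. Related devices are relative energies [DS] and energies built from time derivatives [PTV].

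For Theorem B we evaluate the second variation on $u_t$. Its time derivative is cubic in $u_t$ and contains one derivative too many. We recover that derivative by a normal form, in the sense of [Sh], and by $L^4$ estimates on frequency-dependent time intervals, as in [BGT, KT]. Both steps are carried out covariantly, with a modified connection in the time direction that controls the holonomy.

Replacing $J$ by $-J$ reverses time, so we consider only $t\ge0$. We write $\|\cdot\|_p$ for spatial $L^p$ norms, $(\cdot,\cdot)$ for the $L^2$ inner product, and $*$ for a contraction of tensors.

## 2. The modified energy

Let $\pi(y)$ be the orthogonal projection onto $T_yN$, and identify $J(y)$ with the skew-symmetric matrix $J(y)\pi(y)$. Extend both smoothly, with compact support, to $y\in\mathbb R^d$.

The decomposition $\Delta u=\tau(u)+\operatorname{tr}\mathrm{II}(du,du)$ is orthogonal. Therefore
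$$\mathcal H(u)=\int_M\tfrac12|\Delta u|^2+\Phi(x,u,du),\qquad \Phi=F-\tfrac12|\operatorname{tr}\mathrm{II}(du,du)|^2 .$$
Extend $\Phi(x,y,p)$ smoothly to all $y\in\mathbb R^d$ and $p\in T_x^*M\otimes\mathbb R^d$, as a polynomial of degree at most four in $p$. The unconstrained gradient is
$$G(u)=\Delta^2u+f(u),\qquad f(u)=\Phi_y-\operatorname{div}\Phi_p,$$
and $\operatorname{grad}\mathcal H=\pi(u)G(u)$. Thus (1.1) is the case $\varepsilon=0$ of
$$u_t=K(u)G(u),\qquad K=J-\varepsilon\pi,\qquad 0\le\varepsilon\le1. \tag{2.1}$$
All solutions are $N$-valued, and all constants in this section are independent of $\varepsilon$. If $r$ is admissible, a solution in $L^\infty_tH^r$ also belongs to $W^{1,\infty}_tH^{r-4}$.

Let $u,\tilde u$ be two such solutions. Write $jZ=(Z,dZ)$, let $\Phi''$ be the Hessian in $(y,p)$, and define
$$Q(Y,Z)=(\Delta Y,\Delta Z)+\int_M q(jY,jZ),\qquad q=\int_0^1\Phi''\big(x,j(\tilde u+\theta(u-\tilde u))\big)\,d\theta .$$
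Let $H$ be the symmetric operator with $(HY,Z)=Q(Y,Z)$. Then
$$G(u)-G(\tilde u)=H(u-\tilde u).$$
If $\tilde u=u$, then $H=G'(u)$.

**Lemma 2.1.** *Suppose that $\|u\|_{C^4},\|\tilde u\|_{C^4}\le A$. For $\kappa=\kappa(A)$ large enough, $\mathcal N(Z)=Q(Z,Z)+\kappa\|Z\|_2^2$ is comparable to $\|Z\|_{H^2}^2$, with constants depending on $A$. If $Z\in L^\infty_tH^r\cap W^{1,\infty}_tH^2$ solves $Z_t=K(u)HZ+Y$ with $Y\in L^\infty_tH^2$, then*
$$\frac d{dt}\mathcal N(Z)\le C_A\|Z\|_{H^2}\big(\|Z\|_{H^2}+\|Y\|_{H^2}\big).$$

*Proof.* The comparability follows from elliptic regularity and interpolation. Next,
$$\frac d{dt}\mathcal N(Z)=2Q(Z,Z_t)+2\kappa(Z,Z_t)+\int_M q_t(jZ,jZ).$$
Since $J$ is skew-symmetric,
$$Q(Z,Z_t)=(HZ,KHZ)+Q(Z,Y)\le Q(Z,Y).$$
Also $(Z,Z_t)=Q(Z,K^{\mathsf T}Z)+(Z,Y)$. Both expressions obey the required bound, because $Q$ is bounded on $H^2\times H^2$.

Finally, $q_t$ is linear in $ju_t$ and $j\tilde u_t$, with coefficients bounded in $C^1$. Integrate by parts once to remove the derivative from $du_t$ and $d\tilde u_t$. Since $\|u_t\|_\infty+\|\tilde u_t\|_\infty\le C_A$, the last term is at most $C_A\|Z\|_{H^2}^2$. ∎

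**Proposition 2.2.** *Let $r$ be admissible. If two solutions of (2.1) have $C^4$ norms at most $A$ and $H^r$ norms at most $\Gamma$ on $[0,t]$, then*
$$\|u(t)-\tilde u(t)\|_{H^2}\le C_Ae^{C_{A,\Gamma}t}\|u(0)-\tilde u(0)\|_{H^2}.$$

*Proof.* Apply Lemma 2.1 with $Z=u-\tilde u$ and $Y=(K(u)-K(\tilde u))G(\tilde u)$. Since $r-4>m/2$ and $r-4\ge2$, multiplication maps $H^2\times H^{r-4}$ boundedly into $H^2$. Hence $\|Y\|_{H^2}\le C_{A,\Gamma}\|Z\|_{H^2}$, and Gronwall's inequality applies. ∎

**Proposition 2.3.** *Let $\sigma=4k+2$ with $k\ge1$ an integer. A smooth solution of (2.1) with $C^4$ norm at most $A$ on $[0,t]$ satisfies*
$$1+\|u(t)\|_{H^\sigma}\le Ce^{Ct}\big(1+\|u(0)\|_{H^\sigma}\big),\qquad C=C(A,\sigma).$$

*Proof.* Let $\mathcal P(w,\ell)$ denote any finite sum of terms
$$a(x,u)*\nabla^{j_1}u*\cdots*\nabla^{j_p}u,\qquad p\ge0,\quad 1\le j_i\le\ell,\quad \sum j_i\le w,$$
with $a$ smooth. For $\ell\ge4$,
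$$\|\mathcal P(\ell+4,\ell)\|_2\le C_A(1+\|u\|_{H^\ell}). \tag{2.2}$$
Indeed, the factors with $j_i\le4$ are bounded. If at most one factor remains, (2.2) is immediate. If at least two remain, their orders satisfy $\sum(j_i-4)\le\ell-4$, and the Gagliardo–Nirenberg–Moser product inequality applies to $\nabla^4u$.

Take $\tilde u=u$ and $Z=\partial_t^ku$. By induction,
$$\partial_t^lu=K^l\Delta^{2l}u+\mathcal P(4l,4l-1),\qquad l\ge1. \tag{2.3}$$
Differentiating (2.1) gives $Z_t=KHZ+Y$, where
$$Y=\sum_{l=1}^k\binom kl\partial_t^l\big(K(u)\big)\,\partial_t^{k-l}G(u)+K\big(\partial_t^kf(u)-f'(u)Z\big).$$
The last bracket contains only derivatives $\nabla^i\partial_t^lu$ with $i\le2$ and $l\le k-1$. Therefore $Y=\mathcal P(4k+4,4k)$. By (2.2),
$$\|Y\|_{H^2}+\|Z\|_{H^2}\le C_A(1+\|u\|_{H^\sigma}).$$

Conversely, (2.3) gives $\Delta Z=K^k\Delta^{2k+1}u+\mathcal P(\sigma,\sigma-1)$, and $|K^k\xi|\ge|\pi\xi|$ for every $\xi\in\mathbb R^d$. Differentiating $(1-\pi(u))du=0$ gives $(1-\pi)\Delta^{2k+1}u=\mathcal P(\sigma,\sigma-1)$. Hence
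$$\|u\|_{H^\sigma}\le C_A\big(1+\|Z\|_{H^2}+\|u\|_{H^{\sigma-1}}\big),$$
and interpolation removes the last term. Thus $1+\mathcal N(Z)$ is comparable to $1+\|u\|^2_{H^\sigma}$. Lemma 2.1 and Gronwall's inequality finish the proof. ∎

## 3. Proof of Theorem A

Uniqueness follows from Proposition 2.2.

If $r$ is admissible and a solution has $H^r$ norm at most $\Gamma$ on $[0,t]$, then $\|u(t)-u(0)\|_2\le C_\Gamma t$. By interpolation,
$$\|u(t)-u(0)\|_{C^4}\le C_\Gamma t^{\theta}\quad\text{for some }\theta=\theta(r)>0. \tag{3.1}$$

**Smooth data.** We use the following standard theorem [H, Theorem 1.1]. A smooth nonlinear evolution system of even order, for sections of a vector bundle over a closed manifold, has a unique smooth short-time solution if its linearization at the smooth initial datum is strongly parabolic.

Let $\Pi$ be the nearest-point projection onto $N$. Write $u=\Pi(u_0+\xi)$, with $\xi$ a small section of $u_0^*TN$. The linearization of (2.1) at $\xi=0$ has principal part $(J-\varepsilon)\Delta^2$. The theorem therefore gives a smooth solution $u^\varepsilon$ for each $\varepsilon>0$. By Proposition 2.3, it continues as long as its $C^4$ norm is bounded.

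Take $A=\|u_0\|_{C^4}+1$. Proposition 2.3 with an admissible $\sigma$, together with (3.1), shows that $\|u^\varepsilon\|_{C^4}\le A$ on an interval independent of $\varepsilon$. All derivatives are uniformly bounded there. A subsequence converges as $\varepsilon\to0$ to a smooth solution of (1.1). By Proposition 2.3, this solution also continues as long as its $C^4$ norm is bounded.

**Sobolev data.** We use the Bona–Smith argument with frequency envelopes; compare [IT]. Let $S_j$ be the spectral projection of $-\Delta$ onto $[0,4^j]$, with $S_{-1}=0$. For $j\ge j_0(r,\rho)$, the maps $u_0^j=\Pi(S_ju_0)$ are defined and smooth. They satisfy $\|u_0^j\|_{C^4}\le A-1$ for some $A=A(r,\rho)$. Let $u^j$ be the corresponding smooth solutions.

Choose $\sigma=4k+2>s$ and put $\nu=\min(\sigma-s,s-2)$. Define
$$a_0=1+\|S_0u_0\|_{H^s},\qquad a_i=\|(S_i-S_{i-1})u_0\|_{H^s}\ \ (i\ge1),\qquad \omega_j=\sum_i2^{-\nu|i-j|}a_i .$$
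Then $\|\omega\|_{\ell^2}\lesssim1+\|u_0\|_{H^s}$. The usual composition estimates give
$$1+\|u_0^j\|_{H^\sigma}\lesssim 2^{j(\sigma-s)}\omega_j,\qquad \|u_0^{j+1}-u_0^j\|_{H^2}\lesssim2^{-j(s-2)}\omega_j .$$

Suppose $u^{j_0},\dots,u^l$ exist on $[0,t]$, where $t\le1$, with $C^4$ norms at most $A$ and $H^r$ norms at most $\Gamma$. Use Proposition 2.2 for $i\le j$ and Proposition 2.3 for $i>j$. For $j_0\le j<l$ we obtain
$$\|(S_i-S_{i-1})(u^{j+1}-u^j)\|_{H^s}\le C_{A,s}e^{C_{A,\Gamma}t}\,2^{-\nu|i-j|}\omega_j.$$
Young's inequality for sequences then gives, for $j_0\le j\le j'\le l$,
$$\|u^{j'}-u^j\|_{C([0,t];H^s)}\le C_{A,s}e^{C_{A,\Gamma}t}\Big(\sum_{i\ge j}\omega_i^2\Big)^{1/2}. \tag{3.2}$$

First take $s=r$. Estimate (3.2), with Proposition 2.3 for $u^{j_0}$, yields $\|u^j\|_{H^r}\le C_0e^{C_{A,\Gamma}t}$, where $C_0=C_0(r,\rho)$. Set $\Gamma=4C_0$. Choose $T\le1$ so that $e^{C_{A,\Gamma}T}\le2$ and the right side of (3.1) is at most $1/2$. Both assumed bounds then improve strictly. By continuity, every $u^j$ exists on $[0,T]$ and obeys them. This $T$ depends only on $r$ and $\rho$.

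For any $s\ge r$, (3.2) now shows that $u^j$ converges in $C([0,T];H^s)$. The limit solves (1.1).

Finally, suppose $u_{0,n}\to u_0$ in $H^s$ within the stated set of data. The envelopes converge in $\ell^2$, so the tails in (3.2) are small uniformly in $n$. For fixed $j$, the solutions $u_n^j$ converge to $u^j$ in $C_tH^2$ and are bounded in $C_tH^\sigma$. They therefore converge in $C_tH^s$. This proves continuous dependence. ∎

## 4. Covariant frequency analysis on the circle

From now on $M=\mathbb T$ and $N$ is Kähler. Until the end of the proof of (1.3), $u$ is a smooth solution satisfying the hypotheses of Theorem B. Implicit constants depend only on $N$, $F$ and $\mathsf M$. Write
$$D=\nabla_x,\qquad D_t=\nabla_t,\qquad \psi=u_x,\qquad v=D\psi,\qquad W=u_t.$$

### 4.1. Basic bounds

Sections satisfy $\|f\|_\infty^2\lesssim\|f\|_2(\|f\|_2+\|Df\|_2)$. Since $\|\psi\|_2\lesssim1$, this gives $\int|F|\lesssim1+\|v\|_2$. Conservation of $\mathcal H$ then implies
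$$\|v\|_2+\|\psi\|_\infty\lesssim1.$$

Fix a compact time interval $I$ and a number $\Lambda\ge1$ such that
$$X(t):=1+\|D^4v(t)\|_2^2\le\Lambda^8\quad\text{on }I.$$
Put
$$\delta=|I|+\Lambda^{-2},\qquad L^p_I=L^p(I\times\mathbb T).$$
By interpolation, $\|D^jv\|_2\lesssim\Lambda^j$ for $j\le4$, and $\|D^jv\|_\infty\lesssim\Lambda^{j+1/2}$ for $j\le3$.

The letters $a,a_0,a_1$ now denote smooth tensor fields on $N$, depending smoothly on $x$ and evaluated at $(x,u)$. They are determined by $N$ and $F$. Let $O_n$ denote any finite sum of terms
$$a*D^{j_1}\psi*\cdots*D^{j_p}\psi,\qquad p\ge0,\quad j_i\ge0,\quad\sum j_i\le n.$$
Then $Da=O_0$ and $DO_n=O_{n+1}$. The preceding bounds give
$$\|O_n\|_2\lesssim\Lambda^{n-1}\quad(1\le n\le5),\qquad \|O_n\|_\infty\lesssim\Lambda^{n-1/2}\quad(1\le n\le4). \tag{4.1}$$
Since $\operatorname{grad}E_2=D^2v+R(v,\psi)\psi$, we have
$$W=JD^2v+O_1,\qquad D_t\psi=DW,\qquad D_tv=D^2W+R(W,\psi)\psi. \tag{4.2}$$

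### 4.2. A modified time derivative

The curvature $[D_t,D]=R(W,\psi)$ is large, but its leading part is an $x$-derivative. Define
$$B=R(JDv,\psi)-\tfrac12R(Jv,v)-(\nabla_\psi R)(Jv,\psi),\qquad \mathcal D=D_t+B.$$
The endomorphism $B=O_2$ is skew-symmetric and commutes with $J$. Hence $\mathcal D$ preserves the metric and $J$. We extend $D$ and $\mathcal D$ to tensors by the Leibniz rule.

The Kähler identity $R(JY,Z)=R(JZ,Y)$ gives $DB=R(JD^2v,\psi)+O_1*O_1$. Consequently
$$\Theta:=[\mathcal D,D]=R(W,\psi)-DB=O_1*O_1,\qquad \|D^j\Theta\|_\infty\lesssim\Lambda^{j+1}\quad(0\le j\le3). \tag{4.3}$$
With $L=\mathcal D-JD^4$, equations (4.2) and (4.3) imply
$$Lv=O_3,\qquad LD^2v=O_5. \tag{4.4}$$

### 4.3. Frequency projections

At each time, $D$ is skew-adjoint with compact resolvent on each tensor bundle along $u$. After complexification there is an orthonormal basis of eigensections $Df=\mathrm i\xi f$. We call $\xi\in\mathbb R$ the frequency. Frequencies add under products and contractions, and a scalar function of nonzero frequency has integral zero.

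Let $T_y=e^{yD}$. Thus $T_yf(x)$ is the parallel transport of $f(x+y)$ back to $x$, and $|T_yf(x)|=|f(x+y)|$. Duhamel's formula and (4.3) give
$$[\mathcal D,T_y]=\int_0^yT_{y-y'}\Theta T_{y'}\,dy',\qquad \|[\mathcal D,T_y]\|_{L^p\to L^p}\lesssim|y|\Lambda. \tag{4.5}$$

For a function $\varphi(\xi)=\int\check\varphi(y)e^{\mathrm iy\xi}dy$ in $C_c^\infty(\mathbb R)$ and $\lambda\ge1$, put
$$\varphi_\lambda(D)=\int\check\varphi(y)T_{y/\lambda}\,dy.$$
This operator multiplies frequency $\xi$ by $\varphi(\xi/\lambda)$. It is dominated pointwise by a scalar convolution. The usual $L^p$ bounds and Bernstein inequalities therefore hold, with constants independent of $u$. By (4.5),
$$\|[\mathcal D,\varphi_\lambda(D)]\|_{L^p\to L^p}\lesssim\Lambda/\lambda. \tag{4.6}$$

Fix an even real cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\lambda\in\{1,2,4,\dots\}$ set $P_{\le\lambda}=\chi_\lambda(D)$. Put $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$. All sums over frequency scales are dyadic. We use $\bar\lambda=\max(\lambda,\Lambda)$ and the weights
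$$c_\lambda=\min\Big\{1,\Big(\frac\Lambda\lambda\Big)^4\Big\},\quad d_\lambda=\min\Big\{\Big(\frac\Lambda\lambda\Big)^{1/4},\Big(\frac\Lambda\lambda\Big)^4\Big\},\quad e_\lambda=\frac1\lambda\min\Big\{\Big(\frac\Lambda\lambda\Big)^{1/4},\frac\Lambda\lambda\Big\}.$$

**Lemma 4.1.** *Let $f=\lambda^{-k}D^kP_\lambda v$, where $0\le k\le5$. Then*
$$\|f\|_2\lesssim c_\lambda,\qquad \|Lf\|_2\lesssim\bar\lambda^2c_\lambda,\qquad \|f\|_{L^4_I}\lesssim\delta^{1/4}d_\lambda .$$

*Proof.* The first bound follows from $\|v\|_2\lesssim1$ and $\|D^4v\|_2\le\Lambda^4$. For $\lambda\le\Lambda$, the second follows from (4.1), (4.4) and (4.6). For $\lambda>\Lambda$, write $f=\lambda^{-2}\varphi_\lambda(D)D^2v$ with a fixed $\varphi\in C_c^\infty$. The same three estimates give $\|Lf\|_2\lesssim\lambda^{-2}\Lambda^4=\bar\lambda^2c_\lambda$.

For the third bound, put $\ell=\bar\lambda^{-2}$. It suffices to prove
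$$\|f\|_{L^4_{I'}}^4\lesssim\ell\,(\bar\lambda/\lambda)\,c_\lambda^4=\ell\,d_\lambda^4 \tag{4.7}$$
on each interval $I'\subset I$ of length at most $\ell$. Indeed, $I$ is covered by at most $1+|I|/\ell$ such intervals, and $\ell+|I|\le\delta$.

*Step 1: freezing the connection.* Let $t_0$ be the left endpoint of $I'$. Identify the bundles at different times by $\mathcal D$-parallel transport. Then $\mathcal D=\partial_t$, the metric and $J$ are independent of time, and
$$D=D_0+\mathsf A(t),\qquad \mathsf A(t_0)=0,\qquad \partial_t\mathsf A=\Theta.$$
For $0\le j\le3$ we have
$$\|D_0^j\Theta\|_\infty\lesssim\Lambda^{j+1},\qquad \|D_0^j\mathsf A\|_\infty\lesssim\ell\Lambda^{j+1}\le\bar\lambda^{j-1}.$$
This follows by induction on $j$. For the first estimate, expand $D^j\Theta=(D_0+[\mathsf A,\cdot])^j\Theta$ and use (4.3). For the second, integrate the first in time.

Since $\|D^jf\|_2\lesssim\lambda^jc_\lambda$, another induction gives $\|D_0^jf\|_2\lesssim\bar\lambda^jc_\lambda$ for $j\le3$. Moreover, $D^4-D_0^4=\sum_{j\le3}\mathsf A_jD_0^j$ with $\|\mathsf A_j\|_\infty\lesssim\bar\lambda^{2-j}$. Hence
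$$\|(\partial_t-JD_0^4)f\|_{L^1(I';L^2)}\lesssim\ell\bar\lambda^2c_\lambda=c_\lambda. \tag{4.8}$$

Fix an even real cutoff $\varrho$, equal to $1$ on $\{1/2\le|\xi|\le2\}$ and supported in $\{1/4\le|\xi|\le4\}$. If $\lambda=1$, use $\chi(\xi/2)$ in its place. Then $f=\varrho_\lambda(D)f$. The parallel transports of $D$ and $D_0$ over a distance $|y|$ differ by at most $|y|\|\mathsf A\|_\infty$. Thus
$$\|f-\varrho_\lambda(D_0)f\|_4\lesssim\lambda^{-1}\|\mathsf A\|_\infty\|f\|_4\lesssim c_\lambda .$$
This error is acceptable in (4.7). By (4.8), Duhamel's formula and Minkowski's inequality, it remains to prove
$$\int_0^\ell\|e^{tJD_0^4}\phi\|_4^4\,dt\lesssim\ell\,(\bar\lambda/\lambda)\|\phi\|_2^4 \tag{4.9}$$
for $\phi$ in the range of $\varrho_\lambda(D_0)$.

*Step 2: the free estimate.* For $\lambda=1$, (4.9) follows from Bernstein's inequality. For $\lambda\ge2$ we use the classical counting argument of Zygmund and Bourgain. The holonomy of $D_0$ is unitary. Diagonalizing it reduces the claim to
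$$J=\mathrm i,\qquad D_0=\partial_x,\qquad \phi=\sum_{\xi\in\mathbb Z+\theta,\ |\xi|\sim\lambda}\hat\phi(\xi)e^{\mathrm i\xi x},$$
where $\theta\in\mathbb R$ is arbitrary.

Square the free solution, and write the two input frequencies as $p/2\pm z$. Distinct values of $p$ are orthogonal in $L^2(0,2\pi)$. The time frequency is $\omega_p(z)=p^4/8+3p^2z^2+2z^4$, and
$$|\omega_p(z)-\omega_p(z')|=|z^2-z'^2|\,(3p^2+2z^2+2z'^2)\gtrsim\lambda^2\big(|z|-|z'|\big)^2.$$
For fixed $p$ and $z$, there are therefore $O(1+\ell^{-1/2}\lambda^{-1})=O(\bar\lambda/\lambda)$ values of $z'$ with $|\omega_p(z)-\omega_p(z')|\le1/\ell$.

Majorize $\mathbf 1_{[0,\ell]}$ by $\vartheta(t/\ell)$, where $\vartheta\ge0$ is integrable and $\hat\vartheta$ is supported in $[-1,1]$. Schur's test in $(z,z')$, followed by summation in $p$, gives (4.9), uniformly in $\theta$. ∎

Summing Lemma 4.1 over $\lambda$ and using (4.1) and (4.2), we obtain
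$$\|D^{2+j}v\|_{L^4_I}+\|D^jW\|_{L^4_I}\lesssim\delta^{1/4}\Lambda^{2+j},\qquad j=0,1. \tag{4.10}$$

**Lemma 4.2.** *Let $b=a_0+a_1*\psi$. Then $\|b\|_\infty\lesssim1$ and $\|P_\lambda b\|_{L^4_I}\lesssim\delta^{1/4}e_\lambda$. Moreover, $\mathcal DP_{\le\lambda}b=g_1+g_2$, where*
$$\|g_1\|_{L^4_I}\lesssim\delta^{1/4}\lambda^4e_\lambda,\qquad \|g_2\|_\infty\lesssim\lambda^{1/2}\Lambda^2.$$

*Proof.* The bounds for $\|b\|_\infty$ and $P_1b$ are immediate. For $\lambda\ge2$, set $b'=a_0+a_1*P_{\le\lambda}\psi$. Lemma 4.1 gives
$$\|b-b'\|_{L^4_I}\lesssim\delta^{1/4}\sum_{\mu>\lambda}\mu^{-1}d_\mu\lesssim\delta^{1/4}e_\lambda .$$
Also $|D^2b'|\lesssim1+|v|+|P_{\le\lambda}v|+|DP_{\le\lambda}v|$ and $\|v\|_4\lesssim\Lambda^{1/4}$. Hence
$$\|P_\lambda b'\|_{L^4_I}\lesssim\lambda^{-2}\|D^2b'\|_{L^4_I}\lesssim\delta^{1/4}\lambda^{-2}\Big(\Lambda^{1/4}+\sum_{\mu\le\lambda}\mu d_\mu\Big)\lesssim\delta^{1/4}e_\lambda.$$

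By (4.2), $\mathcal Db=D^4\tilde b+O_3$, where $\tilde b=a_1*J\psi$ has the same form as $b$. Take
$$g_1=D^4P_{\le\lambda}\tilde b,\qquad g_2=P_{\le\lambda}O_3+[\mathcal D,P_{\le\lambda}]b.$$
The bound for $g_1$ follows by summing the estimate just proved. The bound for $g_2$ follows from Bernstein's inequality, (4.1) and (4.6). ∎

## 5. A trilinear estimate

**Proposition 5.1.** *Let $b=a_0+a_1*\psi$ be a field of trilinear forms along $u$. If the integers $k_i\ge2$ satisfy $k_1+k_2+k_3=9$, then*
$$\Big|\int_I\int_{\mathbb T}b(D^{k_1}v,D^{k_2}v,D^{k_3}v)\Big|\lesssim\delta\Lambda^8 .$$

*Proof.* Decompose each factor dyadically, and put $f_i=\lambda_i^{-k_i}D^{k_i}P_{\lambda_i}v$. After permuting the arguments, we may assume $\lambda_1\le\lambda_2\le\lambda_3$. Then $\prod\lambda_i^{k_i}\le\lambda_1^2\lambda_2^2\lambda_3^5$, so it suffices to bound
$$\sum_{\lambda_1\le\lambda_2\le\lambda_3}\lambda_1^2\lambda_2^2\lambda_3^5\,\Big|\int_I\int_{\mathbb T}b(f_1,f_2,f_3)\Big|. \tag{5.1}$$
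Each one-variable sum below is geometric on both sides of $\lambda=\Lambda$, with its largest terms at $\lambda\sim\Lambda$.

*Step 1: $\lambda_3\ge32\lambda_2$.* The frequencies must sum to zero, so $P_{\le\lambda_3/8}b$ contributes nothing. By Hölder's inequality and Lemmas 4.1 and 4.2, this part of (5.1) is at most a constant times
$$\delta\Big(\sum_\lambda\lambda^2d_\lambda\Big)^2\sum_\lambda\lambda^5e_\lambda d_\lambda\lesssim\delta\Lambda^4\Lambda^4 .$$

*Step 2: $\lambda_3\le16\lambda_2$, high frequencies of $b$.* The weight in (5.1) is now at most $\lambda_1^2\lambda_3^7$. Let $\eta$ be a small absolute power of two, fixed in Step 3, and put $\mu=\eta\lambda_1$. Set $b_{\rm lo}=P_{\le\mu}b$ if $\mu\ge1$, and $b_{\rm lo}=0$ otherwise.

Lemma 4.2 gives $\|b-b_{\rm lo}\|_{L^4_I}\lesssim\delta^{1/4}e_{\lambda_1}$. The contribution of $b-b_{\rm lo}$ is therefore at most a constant times
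$$\delta\sum_{\lambda_1}\lambda_1^2e_{\lambda_1}d_{\lambda_1}\sum_{\lambda_3}\lambda_3^7d_{\lambda_3}^2\lesssim\delta\Lambda\cdot\Lambda^7. \tag{5.2}$$

*Step 3: nonresonance.* It remains to treat $b_{\rm lo}$ when $\mu\ge1$. Extend $b$ complex-trilinearly. Split each $f_i$ using the projections $\frac12(1\mp\mathrm iJ)$, which commute with $D$ and $\mathcal D$. We may thus assume $Jf_i=\mathrm i\epsilon_if_i$, with $\epsilon_i=\pm1$. Define
$$\Omega(\xi)=\sum_{i=1}^3\epsilon_i\xi_i^4,\qquad \zeta(\xi)=\chi\Big(\frac{\xi_1+\xi_2+\xi_3}{2\mu}\Big)\prod_{i=1}^3\varrho(\xi_i/\lambda_i).$$
Then $\zeta=1$ at all frequencies that contribute to $\int_{\mathbb T} b_{\rm lo}(f_1,f_2,f_3)$. We claim that on the support of $\zeta$,
$$|\Omega|\gtrsim\Omega_0:=\begin{cases}\lambda_3^4,&\epsilon_2=\epsilon_3,\\ \lambda_1\lambda_3^3,&\epsilon_2=-\epsilon_3.\end{cases} \tag{5.3}$$

Replacing $\xi_1$ by $-\xi_2-\xi_3$ preserves $|\xi_1|\sim\lambda_1$ and changes $\Omega$ by $O(\eta\lambda_1^4)$. For small $\eta$, it therefore suffices to consider $\xi_1+\xi_2+\xi_3=0$. If all signs agree, the claim is clear. Otherwise, let $p,q$ be the two frequencies whose signs $\epsilon_i$ agree. Then
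$$|\Omega|=|(p+q)^4-p^4-q^4|=2|pq|(2p^2+3pq+2q^2)\ge|pq|(p^2+q^2).$$
Since $\lambda_2\sim\lambda_3$, this proves (5.3).

Use the coordinates
$$\xi_1=\lambda_1z_1,\qquad \xi_2=\lambda_1z_2-\lambda_3z_3,\qquad \xi_3=\lambda_3z_3 .$$
As a function of $z$, $\zeta$ has uniformly bounded support and derivatives. The polynomial $\Omega/\Omega_0$ has uniformly bounded coefficients, because the terms $\lambda_3^4z_3^4$ cancel when $\epsilon_2=-\epsilon_3$. By (5.3), $\Omega_0\zeta/\Omega$ is uniformly bounded in $C_c^\infty(\mathbb R^3_z)$. The linear map $\xi\mapsto z$ has bounded norm. Fourier inversion in $z$ therefore gives
$$\frac{\zeta(\xi)}{\mathrm i\Omega(\xi)}=\int_{\mathbb R^3}\mathcal K(y)e^{\mathrm iy\cdot\xi}\,dy,\qquad \int(1+|y|)|\mathcal K(y)|\,dy\lesssim\frac1{\lambda_1\lambda_3^3}. \tag{5.4}$$

*Step 4: the normal form.* Define
$$\mathcal C(t)=\int_{\mathbb R^3}\mathcal K(y)\int_{\mathbb T}b_{\rm lo}(T_{y_1}f_1,T_{y_2}f_2,T_{y_3}f_3)\,dx\,dy.$$
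By Lemma 4.1 and (4.5),
$$\mathcal DT_{y_i}f_i=\mathrm i\epsilon_iD^4T_{y_i}f_i+r_i,\qquad \|r_i\|_2\lesssim(1+|y|)\bar\lambda_3^2c_{\lambda_i}.$$
Differentiate $\mathcal C$ using the Leibniz rule for $\mathcal D$. The three terms containing $\mathrm i\epsilon_iD^4$ produce the multiplier $\mathrm i\Omega$. By (5.4), their sum is exactly $\int_{\mathbb T}b_{\rm lo}(f_1,f_2,f_3)$.

Integrate over $I$, and write $\mathcal Db_{\rm lo}=g_1+g_2$ as in Lemma 4.2. Put $\mathbf c=c_{\lambda_1}c_{\lambda_2}c_{\lambda_3}/(\lambda_1\lambda_3^3)$. Using (5.4) and the inequalities of Hölder and Bernstein, we bound the remaining terms, up to constants, as follows.

- The boundary values of $\mathcal C$ are bounded by $\mathbf c\lambda_1^{1/2}$, with $f_1$ in $L^\infty$.
- The terms containing $r_i$ are bounded by $\mathbf c|I|\lambda_3^{1/2}\bar\lambda_3^2$, with $r_i$ in $L^2$ and one of the other two sections in $L^\infty$.
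- The term containing $g_2$ is bounded by $\mathbf c|I|\lambda_1\Lambda^2$, with $g_2$ and $f_1$ in $L^\infty$.
- The term containing $g_1$ is bounded by $\delta(\lambda_1/\lambda_3)^3e_{\lambda_1}d_{\lambda_1}d_{\lambda_2}d_{\lambda_3}$, with all four factors in $L^4_I$.

Multiply by $\lambda_1^2\lambda_3^7$ and sum. The last contribution is covered by (5.2). The first three give
$$\sum_{\lambda_1,\lambda_3}\lambda_1c_{\lambda_1}\,\lambda_3^4c_{\lambda_3}^2\Big(\lambda_1^{1/2}+|I|\lambda_3^{1/2}\bar\lambda_3^2+|I|\lambda_1\Lambda^2\Big)\lesssim\Lambda^{11/2}+|I|\Lambda^{15/2}+|I|\Lambda^8 .$$
This is $O(\delta\Lambda^8)$. ∎

## 6. Global regularity

### Proof of Theorem B

*Step 1: the energy.* We use the intrinsic version of the form $Q$. For a variation of $u$ with parameter $\theta$ and velocity $Y$, put $H_uY=\nabla_\theta\operatorname{grad}\mathcal H$. The operator $H_u$ is symmetric because the connection is torsion-free. Set $Q_u(Y,Z)=(H_uY,Z)$, so that
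$$Q_u(Y,Y)=\frac{d^2}{d\theta^2}\Big|_{\theta=0}\mathcal H(\exp_u\theta Y).$$
Along this variation, $\nabla_\theta\psi=DY$ and $\nabla_\theta v=D^2Y+R(Y,\psi)\psi$. Also
$$\nabla_\theta^2v=D\big(R(Y,\psi)Y\big)+2R(Y,\psi)DY+R(Y,DY)\psi+(\nabla_YR)(Y,\psi)\psi .$$
The integrand of $Q_u(Y,Y)$ is $|\nabla_\theta v|^2+h(v,\nabla_\theta^2v)+\partial_\theta^2F$. It therefore equals $|D^2Y|^2$ plus terms
$$a*\psi^p*v^q*D^{j_1}Y*D^{j_2}Y,\qquad p+2q+j_1+j_2\le4,\quad j_1+j_2\le2, \tag{6.1}$$
where $j_1+j_2\le1$ if $q\ge1$. Here $\psi^p$ and $v^q$ are tensor powers.

Define $\mathcal E(t)=Q_u(W,W)$. By (4.1), (4.2) and (6.1),
$$|\mathcal E(t)-X(t)|\lesssim\Lambda^6. \tag{6.2}$$

*Step 2: its derivative.* Since $\nabla J=0$, differentiating (1.1) gives $D_tW=JH_uW$. Hence
$$Q_u(W,D_tW)=(H_uW,JH_uW)=0.$$
The remaining terms in $\mathcal E'$ come from $D_ta=\nabla_Wa$, from the formulas for $D_t\psi$ and $D_tv$ in (4.2), and from
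$$[D_t,D]W=R(W,\psi)W,\qquad [D_t,D^2]W=D\big(R(W,\psi)W\big)+R(W,\psi)DW.$$
It follows that $\mathcal E'$ is a finite sum of terms
$$\int_{\mathbb T}a*\psi^p*v^q*D^{j_1}W*D^{j_2}W*D^{j_3}W, \tag{6.3}$$
with
$$j_i\le2,\qquad j:=j_1+j_2+j_3\le3,\qquad p+2q+j\le4.$$
Indeed, none of these substitutions increases $p+2q+j$. Only $D_tv$ can increase $j$ by two, and it acts on terms of (6.1) with $j_1+j_2\le1$. The leading term $|D^2W|^2$ is affected only by the commutator, which lowers $j$.

*Step 3: estimating (6.3).* We claim that the integral over $I$ of each term is $O(\delta\Lambda^8)$. Order the factors so that $j_1\le j_2\le j_3$. Then $j_1,j_2\le1$.

If $j=0$, then $q\le2$, and (6.3) is $O(\|W\|_\infty^3)=O(\Lambda^{15/2})$.

If $j=1$, then $q\le1$, and (6.3) is $O(\|W\|_\infty^2\|DW\|_2)=O(\Lambda^8)$.

If $j=2$ and $q=0$, put the first two factors $D^{j_i}W$ in $L^4_I$ and the third in $L^2_I$. The claim follows from (4.10).

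Two cases remain: $j=3$ with $q=0$ and $p\le1$, and $j=2$ with $q=1$ and $p=0$. In both, replace each $W$ by $JD^2v$. To estimate the error, put the coefficient $a*\psi^p*v^q$ and the third factor in $L^2$, and the first two factors in $L^\infty$. Since $W-JD^2v=O_1$, (4.1) bounds the error at each time by $C\Lambda^{j+5}\le C\Lambda^8$.

The case $j=3$ is now Proposition 5.1. In the case $j=2$, write the coefficient $v$ as $D\psi$ and integrate by parts. The term in which $D$ falls on $a$ is estimated by (4.10), as in the case $j=2$, $q=0$. The other terms are covered by Proposition 5.1. This proves the claim.

*Step 4: conclusion.* Let $I=[t_0,t_1]$ and $\Lambda^8=\max_IX$. Apply Step 3 on each interval $[t_0,t]\subset I$, and use (6.2). This gives
$$\Lambda^8\le X(t_0)+C|I|\Lambda^8+C\Lambda^6.$$
Suppose $|I|\le1/(4C)$. Young's inequality and $X\ge1$ then yield $\max_IX\le C'X(t_0)$. The constants $C,C'$ depend only on $N,F,\mathsf M$. Iteration proves (1.3) for smooth solutions.

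By Theorem A, applied finitely many times, an $H^6$ solution on a compact interval is the limit in $C_tH^6$ of smooth solutions. These eventually satisfy the hypotheses with $\mathsf M+1$. Thus (1.3) holds in general.

Finally, for $j\ge1$, $\partial_x^{j+1}u-D^j\psi$ is a polynomial in $\partial_xu,\dots,\partial_x^ju$ with coefficients smooth in $u$. By induction and the Sobolev embedding, (1.3) bounds $\|u\|_{H^6}$ on bounded time intervals. Theorem A with $r=6$ then continues the $H^s$ solution as long as $E_1$ is bounded. ∎

### Proof of Corollary C

By Theorems A and B, it suffices to bound $E_1$ on bounded time intervals. On the circle,
$$E_\star=\int_{\mathbb T}\mathrm{Hol}(\psi)|\psi|^4 .$$

In case 2, conservation of $\mathcal H$ gives $\alpha E_1\le\mathcal H(u_0)$. This also covers case 1 when $\alpha>0$.

In case 3, compactness gives $\gamma\,\mathrm{Hol}\ge c>0$. Hence $\mathcal H\ge c'E_1^2-|\alpha|E_1$ for some $c'>0$, and $E_1$ is bounded.

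In case 1 with $\alpha=0$, the norm $\|v\|_2$ is conserved. We have $E_1'=-(u_t,v)$ and $(JD^2v,v)=0$. Therefore
$$|E_1'|=|(JR(v,\psi)\psi,v)|\lesssim\|v\|_2^2\|\psi\|_\infty^2\le C(u_0)(1+E_1).$$
Gronwall's inequality gives the required bound.

In case 4 we use the explicit form of the flow for $\nabla R=0$, derived in [O1]:
$$u_t=JD^2v-\alpha Jv+(1+8\gamma)R(v,\psi)J\psi-12\gamma R(J\psi,\psi)v .$$
For $\gamma=-1/8$ the third term vanishes, and each other term is $L^2$-orthogonal to $v$. Hence $E_1$ is conserved. ∎
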